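# Limit theory for geometric quantiles and convex M-estimators in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for convex M-estimators that assumes neither differentiability nor compactness. It holds for almost every linear tilt of the objective. It applies in finite dimension without any curvature assumption, and in every separable Banach space of martingale cotype 2 under local strong convexity.

For geometric medians this class of spaces is exactly the right one. Up to renorming, sample medians are √n-consistent for all distributions not carried by a line if and only if the space has martingale cotype 2. They have some distribution-free rate if and only if it is superreflexive.

In $L^p$, Sobolev and Schatten spaces, the minimax rate is $n^{-1/2}$ for $1<p\le2$ and $n^{-1/(p(p-1))}$ for $p>2$. We also prove central limit theorems at a prescribed quantile in every $L^p$, $1<p<\infty$.

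## 1. Introduction

Throughout, $E$ is a real separable Banach space and $B(a,r)$ is a closed ball. The variables $X,X_1,X_2,\dots$ are i.i.d. with law $P$. We write $P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(P_n-P)$. Statements about non-measurable estimators are meant in outer probability. Constants $c,C$ may change from line to line.

For $P$ on $E$ and $\ell\in E^*$ with $\|\ell\|<1$, a *geometric $\ell$-quantile* minimizes
$$\theta\mapsto \mathbb E(\|\theta-X\|-\|X\|)-\langle\ell,\theta\rangle .$$
The case $\ell=0$ is the geometric median. Call $P$ *non-collinear* if no line has full mass. If $E$ is uniformly convex and $P$ is non-collinear, the quantile exists and is unique [Ke, Ro].

### Previous results

Romon [Ro] proved norm consistency of sample quantiles in uniformly convex spaces. In Hilbert spaces he proved a central limit theorem (CLT) under the condition $\mathbb E\|X-\theta\|^{-1}<\infty$. He observed that the method cannot go further, since a bounded coercive Hessian forces $E$ to be isomorphic to a Hilbert space. His open questions include:

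* a general theory of M-estimation in infinite dimension;
* the exact rate in $L^p$, $W^{k,p}$ and the Schatten classes $S_p$ for $p\neq2$;
* non-asymptotic bounds.

Jaffe [Ja] extended consistency to a large class of metric spaces. Schötz [Sc] obtained parametric rates for medians in Hadamard spaces, but the only Banach spaces in that class are Hilbert spaces. Bartl, Lugosi, Oliveira and Rico [BLOR] gave finite-sample bounds for Fréchet *means* in 2-uniformly convex spaces. For modified quantile estimators in Hilbert space, see [CCZ, CC].

For general convex losses on $\mathbb R^d$, the CLT of Haberman [Hab] and Niemiro [Ni] assumes a positive definite population Hessian. Brunel [Br] treats constraints, and Davis, Drusvyatskiy and Jiang [DDJ] treat smooth losses with a nonsmooth deterministic term. In Hilbert spaces, the distributional results of Hable [Ha] and Takanashi [Ta] assume forms of second-order differentiability. Milz [Mi] gives tail bounds for strongly convex problems.

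This paper addresses the three questions above. To my knowledge, no rate or limit law was previously known for the sample geometric median in any Banach space not isomorphic to a Hilbert space.

## 2. Results

For $q\ge2$, a norm is *$q$-uniformly convex* if $1-\|(u+v)/2\|\ge c_E\|u-v\|^q$ for all unit vectors $u,v$. For $1<p<\infty$, the spaces $L^p$, $W^{k,p}$ and $S_p$ are $\max(2,p)$-uniformly convex [BCL].

By theorems of Enflo and Pisier [En, Pi], $E$ is superreflexive if and only if it has an equivalent uniformly convex norm. That norm can then be chosen $q$-uniformly convex for some $q$. One can take $q=2$ if and only if $E$ has martingale cotype 2.

"Almost every $\ell\in E^*$" means outside a Borel set that is null for every Gaussian measure with full support. In finite dimension this is Lebesgue-almost every.

### 2.1 Convex M-estimators

Let $E$ have martingale cotype 2, and let $X$ take values in any countably generated measurable space. We assume that:

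* the loss $f(\theta,x)\in\mathbb R$ is convex in $\theta\in E$ and integrable in $x$;
* on each ball, $f(\cdot,x)$ is Lipschitz with a constant in $L^2(P)$;
* the penalty or constraint $R:E\to(-\infty,\infty]$ is proper, convex and lower semicontinuous.

Put
$$F=Pf+R,\qquad F_n=P_nf+R,\qquad Q(\ell)=\operatorname{argmin}(F-\ell),\qquad U=\{\ell:Q(\ell)\ne\emptyset\}.$$
We identify singletons with their elements. Unless stated otherwise, $\hat\theta_n$ is any estimator whose *gap*
$$\varepsilon_n=(F_n-\ell)(\hat\theta_n)-\inf(F_n-\ell)$$
is $o_P(1/n)$.

A *score* at $\ell$ is a function $g\in L^2(P;E^*)$ such that, for some $\theta\in Q(\ell)$,
$$g(x)\in\partial f(\theta,x)\ \text{ a.e.},\qquad \ell-Pg\in\partial R(\theta).$$
The set $\Gamma(\ell)$ of scores is nonempty for $\ell\in U$, by (F3) below.

A convex function $\Phi$ is *$(\kappa,q)$-convex* on a ball $B$ if
$$\Phi(b)\ge\Phi(a)+\langle s,b-a\rangle+\kappa\|b-a\|^q\qquad(a,b\in B,\ s\in\partial\Phi(a)).$$

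**Condition (C).** For each ball $B$ there is $\kappa>0$ such that $F$ is $(\kappa,2)$-convex on $B$, and so is $F_n$ with probability tending to one.

Condition (C) holds for every loss if $R$ is strongly convex. Lemma 2 verifies it for geometric quantiles in 2-uniformly convex spaces.

**Theorem 1.**

**(a)** *Assume (C) or $\dim E<\infty$. For almost every $\ell\in U$, the set $Q(\ell)$ is a singleton, and there is a bounded linear $A:E^*\to E$ such that, for every $g\in\Gamma(\ell)$,*
$$\sqrt n\,(\hat\theta_n-Q(\ell))=-A\,\mathbb G_ng+o_P(1).\tag{1}$$
*The operator $A$ is the derivative of $Q$ at $\ell$. In particular, the left side converges in law, in the norm topology, to a centered Gaussian.*

**(b)** *Assume (C). Let $\ell\in U$ be any point such that $f(\cdot,X)$ is almost surely Fréchet differentiable at $Q(\ell)$, with derivative $g(X)$. Then*
$$\hat\theta_n=Q\big(\ell-(P_n-P)g\big)+o_P(n^{-1/2}).\tag{2}$$
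*Moreover, (1) holds with a bounded linear $A$ if and only if*
$$\lim_{t\downarrow0}t^{-1}\big(Q(\ell+tz)-Q(\ell)\big)=Az$$
*for every $z$ in the support of the Gaussian limit of $\mathbb G_ng$.*

Part (a) generalizes the classical fact that real sample quantiles are asymptotically normal at almost every level, whatever the distribution. As in that case, the limit may be degenerate.

Part (b) gives a criterion at a prescribed tilt. If $\nabla F$ has a boundedly invertible Gateaux derivative $\mathcal H$ at $\theta=Q(\ell)$, then (1) holds with $A=\mathcal H^{-1}$. To see this, apply Lemma 1 to $F-\ell-tz$ at $\theta+t\mathcal H^{-1}z$. This covers kernel quantile regression with a bounded kernel and a fixed ridge penalty, when the conditional densities are continuous and uniformly bounded.

Strong convexity of $F$ alone cannot replace (C). Following [SSSS], take $f(\theta,x)=\sum_jx_j\theta_j^2$ on $\ell_2$, with independent fair bits $x_j$. Then $F=\|\theta\|^2/2$, but $F_n$ is almost surely constant along infinitely many coordinate directions.

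### 2.2 Geometric quantiles

Now let $f(\theta,x)=\|\theta-x\|-\|x\|$, $R=0$ and $\|\ell\|<1$, in a general space $E$ of dimension at least 2. Define
$$\operatorname{wid}(x_1,x_2,x_3)=\inf_{L\text{ a line}}\max_i\operatorname{dist}(x_i,L).$$
This is the distance to the closed set of collinear triples. It is therefore continuous, and positive exactly on non-collinear triples.

For $M,\tau,\beta>0$, let $\mathcal P(M,\tau,\beta)$ be the class of laws with
$$\mathbb P\Big(\max_{i\le3}\|X_i-Q(\ell)\|\le M,\ \operatorname{wid}(X_1,X_2,X_3)\ge\tau\Big)\ge\beta.\tag{3}$$
In a uniformly convex space, every non-collinear law belongs to such a class. No moments are required.

**Theorem 2 (exact rates).**

**(a)** *Let $E$ be $q$-uniformly convex and $P\in\mathcal P(M,\tau,\beta)$. There are $c,C>0$, depending only on $E,q,M,\tau,\beta$, such that the following holds for $1\le t\le cn$. With probability at least $1-2e^{-t}$, every $\hat\theta_n$ with gap $\varepsilon_n\le c$ satisfies*
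$$\|\hat\theta_n-Q(\ell)\|\le C\Big(n^{-\frac1{q(q-1)}}+(t/n)^{\frac1{2(q-1)}}+\varepsilon_n^{1/q}\Big).$$

**(b)** *Let $E$ be an infinite-dimensional $L^p$, $W^{k,p}$ or $S_p$, with $1<p<\infty$. Put $q=\max(2,p)$ and $\ell=0$. There are $M,\tau,\beta,c>0$ such that, for every $n\ge2$ and every estimator $T_n$,*
$$\sup_{P\in\mathcal P(M,\tau,\beta)}\mathbb P\Big(\|T_n-Q(0)\|\ge c\,n^{-\frac1{q(q-1)}}\Big)\ge\frac14 .$$

**(c)** *In these spaces, for $p>2$, there is a single symmetric non-collinear law on the unit sphere whose exact sample median satisfies*
$$\|\hat\theta_n\|\ge c\,n^{-\frac1{p(p-1)}}(\log n)^{-1/p}$$
*with probability tending to one.*

In $L^4$, for example, the minimax rate is $n^{-1/12}$, although the mean of bounded data is estimated at rate $n^{-1/2}$.

Hoffmann-Jørgensen and Pisier [HP] showed that type 2 characterizes the spaces in which all square-integrable sample means obey the CLT. The next result is a counterpart for medians.

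**Theorem 3 (characterization).** *The following are equivalent.*

1. *$E$ has martingale cotype 2.*
2. *For some equivalent norm and every non-collinear $P$, sample quantiles are $\sqrt n$-consistent for all $\|\ell\|<1$, and satisfy (1) for almost every such $\ell$.*
3. *For some equivalent norm, every symmetric non-collinear $P$ on the unit ball admits exact sample medians that are $O_P(n^{-1/2})$.*

*Furthermore, $E$ is superreflexive if and only if statement 3 holds with $n^{-1/2}$ replaced by some sequence $r_n\to0$ independent of $P$.*

Thus no equivalent norm on $L^p[0,1]$, $p>2$, restores the parametric rate. No equivalent norm on $C[0,1]$ or $L^1[0,1]$ gives any distribution-free rate.

Finally, we treat a prescribed $\ell$, such as the median. Let $P$ be non-collinear. Put $\theta=Q(\ell)$ and $Y=\theta-X$. Let $g_y$ be the derivative of the norm at $y\ne0$, and let $G=g_Y$.

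**Theorem 4 (CLT at a prescribed quantile).**

**(a)** *Let $E$ be a closed subspace of $L^p$ or $S_p$, with $1<p\le2$. This includes $W^{k,p}$. Assume*
$$\mathbb P(\|Y\|\le r)=o(r)\qquad(r\downarrow0).$$
*Then (1) holds with $g(X)=G$ and $Az=\operatorname{argmin}_{h\in E}\{\mathbb EH_Y(h)-\langle z,h\rangle\}$, where*
$$H_y(h)=\lim_{t\downarrow0}t^{-2}\big(\|y+th\|-\|y\|-t\langle g_y,h\rangle\big)\in[0,\infty].$$

**(b)** *Let $E=L^p$ over a σ-finite measure space, with $2<p<\infty$. Define the functions*
$$W=|Y|^{p-2}/\|Y\|^{p-1},\qquad w=\mathbb EW,\qquad \xi=G/w.$$
*Assume that the function $Y$ is almost surely nonzero almost everywhere, that $\mathbb E\|Y\|^{2-2p}<\infty$, and that $\mathbb E\|\xi\|_p^2<\infty$. Put $Kh=\mathbb E[\xi\langle G,h\rangle/\|Y\|]$. Then $I-K$ is invertible on $L^p$, and the exact sample quantile satisfies*
$$\sqrt n(\hat\theta_n-\theta)=-\tfrac1{p-1}(I-K)^{-1}\mathbb G_n\xi+o_P(1).$$
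*It is therefore asymptotically Gaussian in $L^p$. In particular, the sample median of every Gaussian law with infinite-dimensional support is asymptotically Gaussian.*

The hypothesis in (a) is weaker than $\mathbb E\|Y\|^{-1}<\infty$, so (a) improves [Ro] even in Hilbert space.

That hypothesis cannot be weakened to $O(r)$. In the Euclidean plane, take $P=\frac12\nu+\frac14(\delta_{e_2}+\delta_{-e_2})$, where $\nu$ lives on the first axis with density $\frac12$ on $[-1,0]$ and $\frac14$ on $[0,2]$. The map $t\mapsto Q(te_1)$ has one-sided derivatives $e_1$ and $\frac43e_1$ at $0$. By Theorem 1(b), (1) fails at $\ell=0$.

The conditions in (b) are sufficient; I do not claim that they are necessary.

**Method.** Studying an estimator through the solution map $Q$ goes back to King and Rockafellar [KR] and Shapiro [Sh]. Two observations let us use this idea without their regularity assumptions. First, tightness of the normalized score replaces compactness of the parameter space. Second, differentiating distance functions in $E^*$ provides, almost everywhere, the continuity of scores usually derived from smoothness of the loss. We also use Minty's monotonicity trick and, for Theorem 4(a), second-order Mosco derivatives in the spirit of [BN].

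## 3. Tools

We use four standard facts.

**(F1)** A $q$-uniformly convex space is reflexive, and its dual has type $q'=q/(q-1)$ [Pi]. Thus
$$\mathbb E\Big\|\sum\zeta_i\Big\|^{q'}\le C\sum\mathbb E\|\zeta_i\|^{q'}$$
for independent centered $\zeta_i\in E^*$. In a separable space of type 2, $\mathbb G_ng$ converges in law to a centered Gaussian whenever $P\|g\|^2<\infty$ [HP].

**(F2)** A locally Lipschitz map from an open subset of a separable Banach space to a reflexive space is Gateaux differentiable almost everywhere [Ph].

**(F3)** We have $\partial F=\partial(Pf)+\partial R$. The set $\partial(Pf)(\theta)$ consists of the integrals of measurable selections of $\partial f(\theta,\cdot)$ [Cl, Theorem 2.7.2]. In our setting these selections lie in $L^2(P;E^*)$.

**(F4)** Let $Q$ be a maximal monotone map on $\mathbb R^d$. At almost every $\ell$ in its domain, $Q(\ell)$ is a singleton and there is a linear $A$ with
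$$\emptyset\ne Q(\ell+z)\subset Q(\ell)+Az+B(0,o(|z|))$$
as $z\to0$ [Mg].

**Lemma 1.** *Let $\Phi$ be proper, convex and lower semicontinuous on a reflexive space, and $(\kappa,q)$-convex on $B(a,1)$. Let $s\in\partial\Phi(a)$ with $\|s\|\le\kappa/2$, and let $0\le\varepsilon<\kappa/2$. Then $\Phi$ attains its minimum, and $\Phi(b)\le\Phi(a)+\varepsilon$ implies*
$$\|b-a\|\le(2\|s\|/\kappa)^{1/(q-1)}+(2\varepsilon/\kappa)^{1/q}.$$

*Proof.* Put $d=\|b-a\|$. Convexity along the segment from $a$ to $b$ gives
$$\Phi(b)-\Phi(a)\ge\kappa\min(d^q,d)-\|s\|d.$$
For $d\ge1$ this is at least $\kappa d/2>\varepsilon$. So $\Phi$ is coercive and attains its minimum. If $\Phi(b)\le\Phi(a)+\varepsilon$, then $d<1$ and $\kappa d^q\le2\max(\|s\|d,\varepsilon)$. ∎

## 4. Proof of Theorem 1

Under (C), apply Lemma 1 with $\Phi=F-\ell'$, $a\in Q(\ell)$ and $s=\ell-\ell'$. It shows that $U$ is open and that $Q$ is single-valued and locally Lipschitz. By (F2), $Q$ is Gateaux differentiable almost everywhere in $U$.

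**Step 1: continuity of scores.** Call $\ell\in U$ *stable* if, for all $g\in\Gamma(\ell)$ and $z\in E^*$, there are deterministic sequences, defined for large $n$, with
$$z_n\to z,\qquad g_n\in\Gamma(\ell+z_n/\sqrt n),\qquad g_n\to g\ \text{ in }L^2(P;E^*).$$

We show that almost every $\ell\in U$ is stable. Let $V$ range over a countable base of the separable space $L^2(P;E^*)$. Put
$$U_V=\{\ell':\Gamma(\ell')\cap V\ne\emptyset\}.$$
When $U_V$ is nonempty, $d_V=\operatorname{dist}(\cdot,U_V)$ is Lipschitz on $E^*$. By (F2), all the functions $d_V$ are Gateaux differentiable at almost every $\ell$.

Fix such an $\ell\in U$, and take $g\in\Gamma(\ell)$. If $g\in V$, then $d_V(\ell)=0$ is a minimum, so the derivative vanishes. Hence
$$\sqrt n\,d_V(\ell+z/\sqrt n)\to0.$$
Letting $V$ shrink to $g$ sufficiently slowly with $n$ gives the required sequences.

Under the hypothesis of (b), $\ell$ is also stable, with $z_n=z$ and any choice of scores. Indeed, $Q$ is continuous, and subgradients of a continuous convex function converge in norm at a point of Fréchet differentiability. Dominated convergence then gives $g_n\to g$.

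**Step 2: empirical subgradients at deterministic points.** Fix a stable $\ell$ at which $\theta=Q(\ell)$ is a singleton, and fix $g\in\Gamma(\ell)$. Write
$$Z_n=\mathbb G_ng,\qquad u_n=\sqrt n(\hat\theta_n-\theta).$$
By (F1), $Z_n$ converges in law to a centered Gaussian $Z$.

Fix $z\in E^*$ and take $z_n,g_n$ as in Step 1. Let $\theta_n\in Q(\ell+z_n/\sqrt n)$ be the point associated with $g_n$. Then
$$P_ng_n\in\partial(P_nf)(\theta_n),\qquad \ell+z_n/\sqrt n-Pg_n\in\partial R(\theta_n).$$
Type 2 gives $\mathbb E\|\mathbb G_n(g_n-g)\|^2\le C\,P\|g_n-g\|^2\to0$. Adding the two subgradients, we obtain
$$s_n\in\partial(F_n-\ell)(\theta_n),\qquad \sqrt n\,s_n=z_n+\mathbb G_ng_n=z+Z_n+o_P(1).\tag{4}$$

**Step 3: conclusion under (C).** Put $D_n(z)=\sqrt n\,(Q(\ell+z/\sqrt n)-\theta)$. Apply Lemma 1 to $F_n-\ell$ at $\theta_n$, using (C) on $B(\theta,2)$. By (4),
$$\|u_n-D_n(z_n)\|\le C\|z+Z_n\|+o_P(1).$$
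Since $Q$ is Lipschitz near $\ell$, for each fixed $z$,
$$\|u_n-D_n(-Z_n)\|\le C\|z+Z_n\|+o_P(1),\tag{5}$$
where $C$ does not depend on $z$.

Let $\Sigma$ be the support of $Z$, a closed linear subspace. Given $\delta>0$, choose $z^1,\dots,z^m\in\Sigma$ with
$$\mathbb P\big(\min_j\|z^j+Z\|\ge\delta\big)<\delta.$$
By the portmanteau theorem, the same bound holds for $Z_n$ when $n$ is large. Apply (5) to these finitely many points and let $\delta\downarrow0$. This gives $u_n=D_n(-Z_n)+o_P(1)$, which is (2).

If $D_n\to A$ pointwise on $\Sigma$, then
$$\|D_n(-Z_n)+AZ_n\|\le C\min_j\|z^j+Z_n\|+o_P(1),$$
and (1) follows. This proves (a) under (C), and sufficiency in (b).

Conversely, (1) and (2) imply $D_n(-Z_n)+AZ_n=o_P(1)$. For $z\in\Sigma$ and $\delta>0$, we have $\liminf\mathbb P(\|z+Z_n\|<\delta)>0$. The Lipschitz bound therefore gives $\limsup\|D_n(z)-Az\|\le C\delta$. So the difference quotients converge along $t=n^{-1/2}$. As $Q$ is Lipschitz, they converge along all $t\downarrow0$.

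**Step 4: finite dimension, without (C).** Identify $E$ and $E^*$ with Euclidean space. The map $Q=\partial F^*$ is maximal monotone. Take a stable $\ell$ at which the conclusion of (F4) holds. Then $\sqrt n(\theta_n-\theta)\to Az$. The subgradient inequality and (4) give
$$\big\langle z+Z_n+o_P(1),\ u_n-Az+o(1)\big\rangle\le n\varepsilon_n.\tag{6}$$

Fix $\delta\in(0,1)$ and $r>0$. Inequality (6) holds simultaneously for all $z$ in a finite $\delta/4$-net of $B(0,r+1)$. Put $v_n=u_n+AZ_n$. If $|Z_n|\le r$ and $v_n\neq0$, choose a net point $z$ within $\delta/4$ of $-Z_n+\delta v_n/|v_n|$.

Outside an event of vanishing probability, the first argument in (6) is then within $\delta/2$ of $\delta v_n/|v_n|$. The second is within $C\delta$ of $v_n$, where $C$ depends only on $A$. Hence
$$\tfrac\delta2|v_n|\le C\delta^2+n\varepsilon_n.$$
Since $\delta$ and $r$ are arbitrary, $v_n=o_P(1)$. ∎

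## 5. Proof of Theorem 2

**Lemma 2.** *Let $E$ be $q$-uniformly convex, $P\in\mathcal P(M,\tau,\beta)$ and $r>0$. There is $\kappa=\kappa(E,q,M,\tau,\beta,r)>0$ such that $F$ is $(\kappa,q)$-convex on $B(Q(\ell),r)$. The same holds for $F_n$ with probability at least $1-e^{-\beta\lfloor n/3\rfloor/8}$.*

*Proof.* Take $a\ne b$ in the ball, and let $L$ be the line through them. Call $x$ *useful* if $\|x-Q(\ell)\|\le M$ and $\operatorname{dist}(x,L)\ge\tau$.

For useful $x$, put $y=a-x$, $y'=b-x$ and $h=b-a$. Both $\|y\|$ and $\|y'\|$ lie in $[\tau,M']$, where $M'=M+r$. Let $u=y/\|y\|$ and $u'=y'/\|y'\|$. Any subgradient $g$ of the norm at $y$ satisfies
$$\|y'\|-\|y\|-\langle g,h\rangle=\|y'\|\big(2-\langle g,u+u'\rangle\big)\ge2c_E\tau\|u-u'\|^q.\tag{7}$$

Now $\|y'\|(u'-u)=h-\lambda y$ for a real number $\lambda$. The norm of this vector is at least $|\lambda|\tau$, and also at least $\|h\|-|\lambda|M'$. It is therefore at least $\tau\|h\|/(2M')$. So the left side of (7) is at least $c\|h\|^q$ for useful $x$. It is nonnegative for every $x$.

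Whatever the line $L$, each triple in the event (3) contains a useful point. So useful points have $P$-mass at least $\beta/3$.

Split the sample into $\lfloor n/3\rfloor$ disjoint triples, assuming $n\ge3$. By Chernoff's bound, with the stated probability at least a fraction $\beta/2$ of them satisfy the event in (3). Useful points then have $P_n$-mass at least $\beta/10$, simultaneously for all $L$. Average (7) and use (F3). ∎

**Part (a).** Take $g\in\Gamma(\ell)$. Then $\|g\|\le1$, and
$$s=(P_n-P)g\in\partial(F_n-\ell)(Q(\ell)).$$
By (F1), $\mathbb E\|s\|\le Cn^{-1/q}$. The bounded differences inequality gives
$$\|s\|\le Cn^{-1/q}+\sqrt{2t/n}$$
with probability at least $1-e^{-t}$. For $1\le t\le cn$ and $c$ small, Lemmas 1 and 2 give the claim.

**A reduction for (b) and (c).** Each space in question contains an isometric copy of $\ell_p$, with basis $(e_j)$, that is the range of a norm-one projection:

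* In $L^p$, take disjointly supported unit vectors and the projection $x\mapsto\sum_j\langle g_{e_j},x\rangle e_j$.
* In $W^{k,p}$, viewed as a subspace of an $L^p$ space, do the same with disjointly supported bump functions.
* In $S_p$, take the real diagonal operators.

The projection cannot increase distances to points of this copy. By uniqueness, the median of a non-collinear law on the copy lies in it. We may therefore work in $\ell_p$.

**Part (b), $p>2$.** Let $N=2n$. For $\sigma\in\{\pm1\}^N$, let $P_\sigma$ be uniform on $\{\sigma_je_j:j\le N\}$. By uniqueness and symmetry, its median is $m_\sigma=a\sum_j\sigma_je_j$, where $a$ minimizes $|1-a|^p+(N-1)|a|^p$. Thus
$$a=\big(1+(N-1)^{1/(p-1)}\big)^{-1}\ge\tfrac14n^{-1/(p-1)}.$$
Comparison with $a=0$ gives $\|X-m_\sigma\|\le1$. Three draws are distinct with probability at least $1/4$. Hence $P_\sigma\in\mathcal P(1,\tau_p,1/4)$, where $\tau_p$ is the width of the basis of $\ell_p^3$.

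Draw $\sigma$ uniformly. Given the sample, at least $n$ signs are unobserved, and they are independent and uniform. Flipping all of them preserves the posterior and moves $m_\sigma$ by at least $2an^{1/p}$. So, with probability at least $1/2$, any estimator errs by at least
$$an^{1/p}\ge\tfrac14n^{-1/(p(p-1))}.$$

**Part (b), $p\le2$.** Put $u=e_1+e_2$ and $v=e_1-e_2$. For $|\eta|\le1/8$, give $u,-u,v,-v$ the masses $\frac14+\eta,\frac14-\eta,\frac14,\frac14$. These laws lie in a common class (3).

By symmetry the median is $tu$ for some $t$. For $|t|\le1$, the objective is a constant plus
$$-2\eta t\|u\|+\tfrac12\big((1+t)^p+(1-t)^p\big)^{1/p}.$$
The derivative of the last term is $O(t)$ near $0$. So the minimizer has the sign of $\eta$ and satisfies $|t|\ge c|\eta|$.

For $\eta=\pm c'/\sqrt n$ with $c'$ small, the two sample laws are within $1/2$ in total variation. Le Cam's two-point argument gives the claim.

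**Part (c).** Let $X=\pm e_J$, with an independent fair sign and $\mathbb P(J>m)=1/\log(m+e)$. The masses $\mathbb P(J=j)$ decrease, so they are at most $1/j$.

With probability tending to one, at least $n/(4\log n)$ observations have index above $n^3$. These indices are distinct except with probability at most $n^2\sum_{j>n^3}j^{-2}\le1/n$.

Let $h$ be the sample median. We may assume $\|h\|\le1/2$, since otherwise the bound is immediate. Then $\frac12\le\|h-X_i\|\le\frac32$ for all $i$. If the index $j$ is observed exactly once, the first-order condition in coordinate $j$ gives
$$3^{-(p-1)}\le n(2|h_j|)^{p-1}.$$
Thus $|h_j|\ge\frac16n^{-1/(p-1)}$. Summing $p$-th powers over these indices proves (c). ∎

## 6. Proof of Theorem 3

Statement 1 implies statement 2 by Lemma 2 and Theorems 1(a) and 2(a). Statement 2 implies statement 3, because $0$ is a median of every symmetric law. If $E$ is superreflexive, Theorem 2(a) gives a distribution-free rate after renorming.

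For the converses, assume statement 3 with a rate $r_n\to0$. We construct an equivalent uniformly convex norm, which is 2-uniformly convex if $r_n=n^{-1/2}$.

**Step 1: uniformity.** The symmetric laws on $B(0,1)$ form a complete metric space under the bounded-Lipschitz metric. The non-collinear ones form a nonempty open subset, since $P\mapsto\int\operatorname{wid}\,dP^{\otimes3}$ is continuous.

Let $\Omega_{n,r}$ be the set of samples for which $\inf_{B(0,r)}F_n=\inf_EF_n$. Both infima are continuous in the sample, so this set is closed. By the portmanteau theorem, the sets
$$\mathcal C_k=\{P:\ P^{\otimes n}(\Omega_{n,kr_n})\ge\tfrac{15}{16}\ \text{ for all }n\ge k\}$$
are closed. By assumption they cover the non-collinear laws. By Baire's theorem, some $\mathcal C_k$ has nonempty interior. By density, this interior contains a law
$$\frac1{2m}\sum_{j=1}^m(\delta_{x_j}+\delta_{-x_j}),\qquad \|x_j\|<1.$$

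Consequently there is $\delta\in(0,1)$ such that the following law is in $\mathcal C_k$ for all $\|a\|\le\delta$ and all unit vectors $v$. Put $y_0=v$ and $y_j=x_j+a$. Let $J=0$ with probability $\delta$, and otherwise let $J$ be uniform on $\{1,\dots,m\}$. Set $X=\zeta y_J$, with an independent fair sign $\zeta$.

**Step 2: the rate forces curvature.** Define
$$\Psi(a)=\frac1m\sum_{j=1}^m\|x_j+a\|,\qquad \Delta(a,h)=\frac{\Psi(a+h)+\Psi(a-h)}2-\Psi(a).$$
Fix $a,v$ as above and $t\in(0,1]$. Choose unit functionals $g_j$ with $\langle g_j,y_j\rangle=\|y_j\|$, and put $\bar g=n^{-1}\sum_i\zeta_ig_{J_i}$. Then
$$F_n(h)=-\langle\bar g,h\rangle+\Lambda_n(h),\qquad\Lambda_n\ge0.$$
The atoms $\pm v$ together contribute nothing to $F(\pm tv)$, so
$$\mathbb E\Lambda_n(\pm tv)=(1-\delta)\Delta(a,tv).$$
Grouping the observations by the value of $J$ gives $\mathbb E\|\bar g\|\le\sqrt{(m+1)/n}$.

On $\Omega=\Omega_{n,kr_n}$ we have $\inf_E F_n\ge-kr_n\|\bar g\|$. Evaluating at $\pm tv$ gives
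$$t|\langle\bar g,v\rangle|\,1_\Omega\le kr_n\|\bar g\|+\Lambda_n(tv)+\Lambda_n(-tv).\tag{8}$$

The variable $T=\sqrt n\langle\bar g,v\rangle$ is a normalized sum of i.i.d. symmetric variables bounded by 1. Its variance $\sigma^2$ is at least $\delta$. For $n\ge\max(k,1/\delta)$,
$$\mathbb ET^4\le3\sigma^4+\sigma^2/n\le4\sigma^4.$$
Hölder's inequality gives $\mathbb E|T|\ge\sigma/2$, and Cauchy–Schwarz gives $\mathbb E|T|1_{\Omega^c}\le\sigma/4$. Taking expectations in (8),
$$2\Delta(a,tv)\ge n^{-1/2}\big(t\sqrt\delta/4-kr_n\sqrt{m+1}\big).$$

Let $n(t)$ be the least $n\ge\max(k,1/\delta)$ with $kr_n\sqrt{m+1}\le t\sqrt\delta/8$. Put
$$\omega(t)=\frac{t\sqrt\delta}{16\sqrt{n(t)}},\qquad\omega(0)=0.$$
We have proved
$$\Delta(a,h)\ge\omega(\|h\|)\qquad(\|a\|\le\delta,\ \|h\|\le1).\tag{9}$$
The function $\omega$ is increasing and positive on $(0,1]$. If $r_n=n^{-1/2}$, then $\omega(t)\ge ct^2$.

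**Step 3: renorming.** The function $\Phi(a)=\Psi(a)+\Psi(-a)-2\Psi(0)$ is even, convex and 2-Lipschitz, with $\Phi(0)=0$. By (9), $\Phi\ge2\omega(\delta)$ on the sphere of radius $\delta$. Thus
$$\mathcal B=\{\Phi\le\omega(\delta)\}$$
is contained in $B(0,\delta)$ and is the unit ball of an equivalent norm.

If $a+h$ and $a-h$ lie in $\mathcal B$, then (9) at $\pm a$ gives $\Phi(a)\le\omega(\delta)-2\omega(\|h\|)$. Since $\Phi$ is 2-Lipschitz and $\|a\|\le\delta$,
$$\big(1+\omega(\|h\|)/\delta\big)a\in\mathcal B.$$
So the new norm is uniformly convex. It is 2-uniformly convex when $\omega(t)\ge ct^2$. ∎

## 7. Proof of Theorem 4(a)

Write $\psi(a)=|a|^{p-1}\operatorname{sign}a$, so that $g_y=\psi(y)/\|y\|^{p-1}$. The space $S_2$ is a Hilbert space. For $p<2$, the map
$$x\mapsto2^{-1/p}\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$$
embeds $S_p$ isometrically in the self-adjoint part of a Schatten class. So we may take the ambient space to be $L^p$, or self-adjoint $S_p$ with $p<2$.

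A *quadratic form* will mean a nonnegative quadratic form on a linear subspace, extended by $+\infty$. We use the convention $\infty\cdot0=0$. Put
$$\rho_y(k)=\|y+k\|^p-\|y\|^p-p\langle\psi(y),k\rangle.$$

**Lemma 3.** *For each $y$ there is a quadratic form $J_y$ such that:*

1. *$\rho_y(k)\le C_pJ_y(k)$;*
2. *if $s_m\downarrow0$ and $k_m\to k$ weakly, then $\liminf s_m^{-2}\rho_y(s_mk_m)\ge J_y(k)$;*
3. *$s^{-2}\rho_y(sk)\to J_y(k)$ as $s\downarrow0$.*

*Proof.* Define
$$\gamma(a,b)=p(p-1)\int_0^1(1-r)|a+r(b-a)|^{p-2}\,dr.$$
Then $|b|^p-|a|^p-p\psi(a)(b-a)=\gamma(a,b)(b-a)^2$. Away from the origin, $\gamma$ is positive, finite, continuous and homogeneous. Hence $\gamma(a,b)\asymp(|a|+|b|)^{p-2}$, and $\gamma$ is continuous as a map into $(0,\infty]$.

When $J_y(k)=\infty$, assertion 1 is trivial and assertion 3 follows from assertion 2.

*The case of $L^p$.* Put $J_y(k)=\int\gamma(y,y)k^2$. Since $\gamma(a,b)\le C\gamma(a,a)$, assertion 1 holds. Assertion 3 follows by dominated convergence when $J_y(k)<\infty$.

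For assertion 2, pass to a subsequence that attains the lower limit and along which $s_mk_m\to0$ a.e. The functions
$$\gamma_N=\inf_{m\ge N}\gamma(y,y+s_mk_m)$$
increase to $\gamma(y,y)$. Each functional $k\mapsto\int\gamma_Nk^2$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. So the lower limit is at least $\int\gamma_Nk^2$. Let $N\to\infty$.

*The case of $S_p$.* Let $(e_j)$ be an orthonormal eigenbasis of $y$, with eigenvalues $\lambda_j$. Let $k_{ij}$ be the entries of $k$ in this basis, and put
$$J_y(k)=\sum_{i,j}\gamma(\lambda_j,\lambda_i)|k_{ij}|^2.$$
Let $(f_i)$ be an orthonormal eigenbasis of $y+k$, with eigenvalues $\nu_i$. The array $c_{ij}=|\langle f_i,e_j\rangle|^2$ is doubly stochastic, and $(\nu_i-\lambda_j)^2c_{ij}=|\langle f_i,ke_j\rangle|^2$. Expanding the traces gives
$$\rho_y(k)=\sum_{i,j}c_{ij}\gamma(\lambda_j,\nu_i)(\nu_i-\lambda_j)^2=\sum_j\big\langle ke_j,\gamma(\lambda_j,y+k)\,ke_j\big\rangle.\tag{10}$$
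The terms on the right are understood as spectral integrals.

For assertion 2, replace $\gamma$ by $\gamma\wedge N$ in (10). The positive operators $(\gamma\wedge N)(\lambda_j,y+s_mk_m)$ converge in norm, and $k_me_j\to ke_j$ weakly. Apply weak lower semicontinuity to each term and Fatou's lemma to the sum. Then let $N\to\infty$.

For assertion 1, assume $J_y(k)<\infty$. Let $\tilde k$ have entries $2k_{ij}$, $k_{ij}$ or $0$ according as $|\lambda_i|$ is less than, equal to or greater than $|\lambda_j|$. Then
$$k=\tfrac12(\tilde k+\tilde k^*),\qquad\sum_j|\lambda_j|^{p-2}\|\tilde ke_j\|^2\le CJ_y(k).$$
In particular, $\tilde k$ is Hilbert–Schmidt, and its columns with $\lambda_j=0$ vanish. The triangle inequality, Jensen's inequality and concavity of $x^{p/2}$ give
$$\begin{aligned}
\|y+k\|_p^p&\le\|y+\tilde k\|_p^p\le\sum_j\|(y+\tilde k)e_j\|^p
=\sum_j\big(\lambda_j^2+2\lambda_jk_{jj}+\|\tilde ke_j\|^2\big)^{p/2}\\
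&\le\|y\|_p^p+p\langle\psi(y),k\rangle+CJ_y(k).
\end{aligned}$$

For assertion 3, first let $k$ have finitely many nonzero entries, with $J_y(k)<\infty$. Put $y_s=y+sk$. By (10), $s^{-2}\rho_y(sk)$ is a finite sum. Its terms with $\lambda_j\ne0$ converge by continuity.

If $\lambda_j=0$, finiteness of $J_y(k)$ implies $ke_j=yv$ for some vector $v$. Since $\gamma(0,b)=|b|^{p-2}$ and $y_se_j=ske_j$, the $j$-th term equals $s^{-2}\||y_s|^{p/2}e_j\|^2$. Now $y_s(e_j-sv)=-s^2kv$. The inequality
$$\||y_s|^{p/2}x\|^2\le\|y_sx\|^p\|x\|^{2-p}$$
therefore gives $\||y_s|^{p/2}(e_j-sv)\|=O(s^p)=o(s)$. So the term converges to
$$\||y|^{p/2}v\|^2=\sum_i|\lambda_i|^{p-2}|k_{ij}|^2,$$
as required.

For general $k$ with $J_y(k)<\infty$, let $k^{(N)}$ be its upper-left $N\times N$ block. The function $\bar J(k)=\limsup_{s\downarrow0} s^{-2}\rho_y(sk)$ is convex and positively 2-homogeneous. By the finite case and assertion 1, for $0<\eta<1$,
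$$\bar J(k)\le\frac{J_y(k^{(N)})}{1-\eta}+\frac{CJ_y(k-k^{(N)})}\eta.$$
Let $N\to\infty$ and then $\eta\downarrow0$. Together with assertion 2, this proves assertion 3. ∎

**From the $p$-th power to the norm.** For $y\ne0$, put
$$d_t(y,h)=t^{-2}\big(\|y+th\|-\|y\|-t\langle g_y,h\rangle\big)\ge0.$$
Write $h=ay+k$ with $a=\langle g_y,h\rangle/\|y\|$, so that $\langle\psi(y),k\rangle=0$. If $t\|h\|\le\|y\|/2$ and $s=t/(1+ta)$, homogeneity gives
$$d_t(y,h)=t^{-2}(1+ta)\Big[\big(\|y\|^p+\rho_y(sk)\big)^{1/p}-\|y\|\Big].$$
Lemma 3 now shows that $H_y(h)$ exists and equals $J_y(k)/(p\|y\|^{p-1})$. This is a quadratic form in $h$. The lemma also gives
$$d_t(y,h)\le CH_y(h)\quad\text{if }t\|h\|\le\|y\|/2,$$
and $\liminf d_t(y,h_t)\ge H_y(h)$ along sequences $t\downarrow0$ with $h_t\to h$ weakly.

**Taking expectations.** The small-ball assumption implies $Y\ne0$ almost surely. So $f(\cdot,X)$ is almost surely Fréchet differentiable at $\theta$, and $\mathbb EG=\ell$. Put $H=\mathbb EH_Y$ and
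$$b_t(h)=\mathbb Ed_t(Y,h)=t^{-2}\big[(F-\ell)(\theta+th)-(F-\ell)(\theta)\big].$$
By Fatou's lemma, $\liminf b_t(h_t)\ge H(h)$ whenever $h_t\to h$ weakly.

If $H(h)<\infty$, then $b_t(h)\to H(h)$. Indeed, dominated convergence applies on $\{\|Y\|\ge2t\|h\|\}$. The complement contributes at most
$$2\|h\|\,t^{-1}\,\mathbb P(\|Y\|<2t\|h\|)=o(1).$$

**Differentiating $Q$.** Condition (C) holds by Lemma 2. Fix $z\in E^*$. The quotients $h_t=(Q(\ell+tz)-\theta)/t$ are bounded. By (C), for each $h\in E$ and small $t$,
$$\kappa\|h_t-h\|^2\le(b_t-z)(h)-(b_t-z)(h_t).$$
Suppose $h_t\to h_*$ weakly along a sequence $t\downarrow0$. For every $h$ with $H(h)<\infty$,
$$\kappa\|h_*-h\|^2\le\kappa\limsup\|h_t-h\|^2\le(H-z)(h)-(H-z)(h_*).$$
Taking $h=0$ shows that $H(h_*)<\infty$. General $h$ shows that $h_*$ is the unique minimizer of $H-z$. Taking $h=h_*$ gives norm convergence.

By weak compactness, $h_t\to h_*=:Az$ as $t\downarrow0$. The map $A$ is linear because $H$ is a quadratic form, and bounded because $Q$ is locally Lipschitz. Theorem 1(b) completes the proof. ∎

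## 8. Proof of Theorem 4(b)

Put $p'=p/(p-1)$. We have $G=WY$ and $\|W\|_{p/(p-2)}=1/\|Y\|$. Also $\mathbb E\|Y\|^{-2}<\infty$ and $\mathbb EG=\ell$. It follows that $w>0$ a.e., that $\varphi=w^{1/(p-2)}\in L^p$, and that $P_nW\to w$ in $L^{p/(p-2)}$ almost surely. Since $L^p$ has type 2, $\mathbb G_n\xi$ converges in law to a Gaussian.

**Step 1: invertibility.** Since $\mathbb E(\|\xi\|/\|Y\|)<\infty$, the operator $K$ is a Bochner integral of rank-one operators. Thus $K$ is compact, and its empirical version converges to it in operator norm almost surely.

If $h=Kh$, pairing with $wh$ gives
$$\mathbb E\Big[\int Wh^2-\langle G,h\rangle^2/\|Y\|\Big]=0.$$
Since $\int WY^2=\|Y\|$, Cauchy–Schwarz shows that the bracket is nonnegative. As $W>0$ a.e., it vanishes only when $h$ and $Y$ are proportional. Non-collinearity forces $h=0$. By the Fredholm alternative, $I-K$ is invertible.

**Step 2: localization.** For $\lambda\in[0,1]$, let $\theta+h(\lambda)$ minimize
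$$F_n-(1-\lambda)P_nG-\lambda\ell.$$
We have $\|P_nG-\ell\|\to0$. By Lemmas 1 and 2, with probability tending to one this defines a continuous path from $h(0)=0$ to $h(1)=\hat\theta_n-\theta$.

Fix $M>0$. Let $\lambda_n$ be the first $\lambda$ with $\sqrt n\|h(\lambda)\|=M$, or $1$ if there is none. Put $h=h(\lambda_n)$ and $u=\sqrt n\,h$. It suffices to prove
$$(p-1)(I-K)u=-\lambda_n\mathbb G_n\xi+o_P(1).\tag{11}$$
Indeed, (11) and tightness of $\mathbb G_n\xi$ imply that $\limsup_n\mathbb P(\lambda_n<1)\to0$ as $M\to\infty$.

**Step 3: the first-order condition.** Since $\mathbb E\|Y\|^{-2}<\infty$, we have $\max_i\|h\|/\|Y_i\|=o_P(1)$. By uniform smoothness of the norm, uniformly in $i$,
$$a_i:=\Big(\frac{\|Y_i\|}{\|Y_i+h\|}\Big)^{p-1}=1-(p-1)\frac{\langle G_i,h\rangle}{\|Y_i\|}+o_P(1)\frac{\|h\|}{\|Y_i\|}.$$
The first-order condition for $h$ can be written as
$$\frac1{\sqrt n}\sum_ia_i\frac{\psi(Y_i+h)-\psi(Y_i)}{\|Y_i\|^{p-1}}=wV,\qquad V=\frac1{\sqrt n}\sum_i(1-a_i)\xi_i-\lambda_n\mathbb G_n\xi.\tag{12}$$
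By Step 1, $V=V^0+o_P(1)$ in $L^p$, where
$$V^0=(p-1)Ku-\lambda_n\mathbb G_n\xi.$$
The variables $V^0$ are tight, because $K$ is compact and $\|u\|\le M$. It remains to show that $e=V-(p-1)u$ is $o_P(1)$ in $L^p$.

For real $y,k$ and any $\eta>0$, homogeneity gives the elementary bounds
$$|\psi(y+k)-\psi(y)-(p-1)|y|^{p-2}k|\le\eta|y|^{p-2}|k|+C_\eta|k|^{p-1},$$
$$\operatorname{sign}(k)\,(\psi(y+k)-\psi(y))\ge c\,(|y|^{p-2}+|k|^{p-2})|k|.$$
Note that $\max_i|a_i-1|=o_P(1)$, that $\sqrt n\|h\|^{p-1}\to0$, and that $P_n\|Y\|^{1-p}$ has a finite positive limit. The first bound, Hölder's inequality and (12) give
$$\|we\|_{p'}=o_P(1).\tag{13}$$

The second bound gives, with probability tending to one, the pointwise inequality
$$w|V|\ge c\,(P_nW+|h|^{p-2})|u|.$$
Thus $|u|\le C|V|$ wherever $P_nW\ge w/2$ or $|h|\ge\varphi$. Consequently
$$|u|\le C|V|+T_n,\qquad T_n=\sqrt n\,\varphi\,1\{P_nW<w/2\}.\tag{14}$$

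**Step 4: $T_n$ is negligible.** Define pointwise $v^2=\mathbb EW^2$ and $\sigma^2=\mathbb EG^2$. Minkowski's inequality gives
$$\|\sigma/w\|_p^2\le\mathbb E\|\xi\|_p^2<\infty.$$
Since $W=|G|^{(p-2)/(p-1)}/\|Y\|$, Hölder's inequality gives $v\le C\sigma^{(p-2)/(p-1)}$. As $w\le v$, this implies $\varphi v\le C\sigma$.

Chernoff's method, with $e^{-x}\le1-x+x^2/2$ for $x\geq0$, gives pointwise
$$\mathbb P(P_nW<w/2)\le e^{-nw^2/(8v^2)}.$$
Hence $\mathbb ET_n^p\to0$ a.e., and
$$\mathbb ET_n^p\le C(\varphi v/w)^p\le C(\sigma/w)^p.$$
Dominated convergence gives $\mathbb E\|T_n\|_p^p\to0$.

**Step 5: conclusion.** By (14), $|e|\le C|V^0|+T_n'$, where $T_n'\ge0$ and $\|T_n'\|_p=o_P(1)$. For every $m\geq1$,
$$|e|\le\min(|e|,m\varphi)+(C|V^0|-m\varphi)_++T_n'.$$
Since $\varphi^{p-p'}=w^{p'}$, (13) gives
$$\|\min(|e|,m\varphi)\|_p^p\le m^{p-p'}\|we\|_{p'}^{p'}=o_P(1).$$
As $m\to\infty$, the norm of the second term tends to zero uniformly for $V^0$ in any compact set. Tightness now gives $\|e\|_p=o_P(1)$, which proves (11).

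**Gaussian laws.** By translation, take $X$ centered, so that its median is $0$. Let $\varsigma\in L^p$ be its pointwise standard deviation. We may restrict to $\{\varsigma>0\}$, since the data and the sample median vanish elsewhere. There $X$ is almost surely nonzero a.e.

Infinite-dimensional support gives $\mathbb P(\|X\|\le r)=O(r^d)$ for every $d$. So all negative moments of $\|X\|$ are finite.

For large $M$ and a.e. point $s$, we have $\mathbb P(|X(s)|\ge\varsigma(s),\ \|X\|\le M)\ge1/10$. Hence $w\ge c\,\varsigma^{p-2}$. Cauchy–Schwarz then gives $\mathbb E|\xi(s)|^p\le C\varsigma(s)^p$. Thus $\mathbb E\|\xi\|_p^p<\infty$, and all the hypotheses hold. ∎
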